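\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Universality of rank jumps in hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank of the GKZ system $H_A(\beta)$ is known to be an upper
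semicontinuous function of~$\beta$ whose superlevel sets are finite
unions of rational affine subspaces.  We prove that along linear
families of parameters there is no other constraint.  Every function
$\varphi\colon\CC^e\to\NN$ with such superlevel sets has the form
$\varphi(\xi)=\rank(H_A(\iota(\xi)))-\vol(A)$, where $A$ is homogeneous
and $\iota$ is an affine embedding.  For pointed matrices we determine
all exceptional arrangements up to translation.  We also show that any
finite list of finitely generated multigraded modules defined
over~$\QQ$ is Matlis dual, up to shifts, to the lower local cohomology
of an affine semigroup ring.
\end{abstract}
\maketitle

\section{Introduction}

An integer $d\times n$ matrix $A$ and a vector $\beta\in\CC^d$
determine the hypergeometric system $H_A(\beta)$ of Gelfand, Graev,
Kapranov, and Zelevinsky \cite{GGZ,GKZ}.  Its rank is the normalized
volume $\vol(A)$ for generic~$\beta$ \cite{Ado}, but Sturmfels and
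Takayama found a parameter where the rank is larger~\cite{ST}.  Such
parameters were determined for monomial curves in~\cite{CDD}, and for
simplices by Saito~\cite{Sai}.  Matusevich and Miller \cite{MM}
recognized them, in the simplex case, as the Zariski closure of the
degrees of $\bigoplus_{i<d}H^i_\mm(\CC[\NN A])$.  With Walther they
extended this description to all pointed matrices, and proved that
rank is upper semicontinuous~\cite{MMW}.

Following work of Okuyama for $d=3$ \cite{Oku}, Berkesch showed how to
compute the rank from~$A$ and~$\beta$.  She deduced that the locus
where the rank exceeds a given number is an arrangement of affine
subspaces~\cite{Ber}.  These theorems constrain the \emph{jump
function}
\[
  j_A(\beta)=\rank(H_A(\beta))-\vol(A).
\]
In the opposite direction there are families of examples with large
jumps \cite{MW,Fer,BF}.  They leave open which loci, which values, and
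which incidences between them can occur.

Here we show that the known constraints are exhaustive, in three
senses.  The main result, Theorem~\ref{t:main}, characterizes the
restrictions of jump functions to rational linear families of
parameters.  Every finite descending chain of rational subspace
arrangements occurs, with the exact values of the jump prescribed, and
$A$ can be taken homogeneous.  For pointed matrices,
Theorems~\ref{t:arr} and~\ref{t:points} work in the full parameter
space of a given dimension.  The first characterizes the sets of
rank-jumping parameters up to translation, and so is a converse
to~\cite{MM,MMW}.  The second realizes every finitely supported
function on~$\ZZ^d$ as a jump function when $d\geq3$.  Finally,
Theorem~\ref{t:modules} shows that the local cohomology modules
themselves can be prescribed.

That last statement is a toric counterpart to the constructions of
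Evans and Griffith \cite{EG}, whose general position arguments do not
yield semigroup rings.  The closest toric results are those of Trung
and Hoa \cite{TH} and of Bruns, Li, and R\"omer \cite{BLR}, which tie
graded pieces of local cohomology to the homology of simplicial
complexes; see also~\cite{Kat}.  We need control of the whole module
structure, and vanishing in all other degrees.

Several of our tools come from elsewhere.  We run the coset
decomposition of semigroup rings \cite{HS,BEN} in reverse.  We use
labeled complexes as in~\cite{BS}, and attach cells as in the
realization of multiparameter persistence modules \cite{CZ,HOST}.  To
pass to homogeneous matrices we use the step-by-step homogenization of
McCullough and Peeva~\cite{MP}.

Section~\ref{s:lc} constructs the rings.  Section~\ref{s:hyper}
converts their local cohomology into exact ranks, and
Section~\ref{s:main} proves the main theorem.

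\section{Prescribing local cohomology for semigroup rings}\label{s:lc}

All matrices $A$ below are \textbf{pointed}, meaning that the columns
$a_1,\dots,a_n$ lie in an open half-space, and they satisfy $\ZZ
A=\ZZ^d$.  We call $A$ \textbf{homogeneous} if some linear form takes
the value~$1$ on every column.  After a change of basis of~$\ZZ^d$,
the first row of a homogeneous matrix consists of ones, as
in~\cite{MM}.  The ring $\CC[\NN A]$ is a quotient $\CC[\partial]/I_A$
of $\CC[\partial]=\CC[\partial_1,\dots,\partial_n]$, graded by
$\deg(\partial_j)=a_j$.  We write $\mm$ for the graded maximal ideal,
and $N(\gamma)_\alpha=N_{\gamma+\alpha}$ for shifts.

\begin{defn}
The \textbf{deficiency module} $K^i(M)$ of a finitely generated
$\ZZ^d$-graded $\CC[\NN A]$-module~$M$ is the graded Matlis dual of
$H^i_\mm(M)$.  By local duality, it is a shift of
$\operatorname{Ext}^{n-i}_{\CC[\partial]}(M,\CC[\partial])$.
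\end{defn}

Let $T=\CC[z_1,\dots,z_m]$, with its $\ZZ^m$-grading.  Say that $A$ is
\textbf{adapted to~$T$} if $d>m$, the first $m$ columns are the first
$m$ unit vectors, and every other column has positive last coordinate.
Then $T$ is the ring of a face of~$\NN A$.  Thus every $T$-module is a
$\CC[\NN A]$-module, on which $\partial_{m+1},\dots,\partial_n$ act as
zero.

\begin{thm}\label{t:modules}
Let $N_0,\dots,N_s$ be finitely generated $\ZZ^m$-graded modules over
$\QQ[z_1,\dots,z_m]$.  There are a matrix $A$ adapted to~$T$, a vector
$\gamma\in\ZZ^d$, and an integer $c$ with $c+s<d$, such that
\[
  K^{c+j}(\CC[\NN A])\cong(N_j\otimes_\QQ\CC)(\gamma)
  \qquad\text{for } j=0,\dots,s,
\]
and $K^i(\CC[\NN A])=0$ for all other $i<d$.
\end{thm}

The restriction to~$\QQ$ is forced, since semigroup rings and their
deficiency modules are defined over~$\QQ$.  The proof has three steps.
The first passes from modules of rank one to rings.

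\begin{lemma}\label{l:cosets}
Let $C\subset\RR^d$ be a pointed rational cone of dimension~$d$, let
$\Lambda_0\subseteq\Lambda$ be lattices of rank~$d$ in~$\QQ^d$, and set
$R_0=\CC[C\cap\Lambda_0]$.  Let $M_1,\dots,M_s$ be nonzero finitely
generated $R_0$-submodules of\/ $\CC[\Lambda]$ spanned by monomials.
Assume that the degrees of each $M_k$ lie in a single coset
of~$\Lambda_0$, and that these $s$ cosets are distinct and nonzero.
Then there is an affine semigroup~$Q$ with group~$\Lambda$, obtained
from $C\cap\Lambda_0$ by adding interior points of~$C$, and there is
$\gamma\in\Lambda_0$, such that
\[
  K^i(\CC[Q])\cong\bigoplus_{k=1}^sK^i(M_k)(\gamma)
  \qquad\text{for all } i<d
\]
as graded $R_0$-modules.
\end{lemma}

\begin{proof}
Put $Q_0=C\cap\Lambda_0$.  Let $B$ consist of the points of
$C\cap\Lambda$ lying neither in $\Lambda_0$ nor in the $s$ given
cosets.  Let $U$ be the union of $B$ and the degree sets of the~$M_k$.
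For $p\in\Lambda_0$ deep enough in the interior of~$C$, we have
\[
  U\subseteq-p+C
  \qquad\text{and}\qquad
  (p+C)\cap\Lambda\subseteq Q_0\cup U.
\]
The first inclusion holds by finite generation.  The second holds once
$p-u_k\in C$ for one degree $u_k$ of each~$M_k$.

Set $\gamma=3p$ and $Q=Q_0\cup(\gamma+U)$.  This set is stable under
adding~$Q_0$, and it contains $(4p+C)\cap\Lambda$.  Since
$\gamma+U\subseteq2p+C$, it follows that $Q$ is a semigroup with
group~$\Lambda$, and that $Q\minus Q_0$ lies in the interior of~$C$.
As an $R_0$-module,
\[
  \CC[Q]=R_0\oplus\CC\{B\}(-\gamma)\oplus\bigoplus_kM_k(-\gamma),
\]
where $\CC\{B\}$ is spanned by the monomials with degrees in~$B$.  In
particular $\CC[Q]$ is finite over~$R_0$, so $Q$ is finitely generated
and local cohomology can be computed over~$R_0$.  Both $R_0$ and
$\CC\{B\}$ are $R_0$-direct summands of $\CC[C\cap\Lambda]$, which is
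Cohen--Macaulay by Hochster's theorem \cite[Theorem~6.3.5]{BH}.  They
therefore contribute nothing in cohomological degrees below~$d$.
\end{proof}

The second step produces modules of rank one from ideal sheaves.  Let
\[
  Y=\Aff^m\times Y_0,\qquad \Aff^m=\operatorname{Spec}T,
  \qquad d=\dim Y+1,
\]
where $Y_0$ is a smooth projective toric variety of positive
dimension.  Identify the character lattice of~$Y$ with
$\ZZ^{d-1}\times0\subset\ZZ^d$, so that $z_1,\dots,z_m$ correspond to
the first $m$ unit vectors.  We allow $m=0$.

\begin{lemma}\label{l:sheaves}
Let $\JJ_1,\dots,\JJ_s$ be nonzero, torus-invariant, integrally closed
ideal sheaves on~$Y$.  There are a pointed rational cone
$C\subset\RR^{d-1}\times\RR_{\geq0}$ of dimension~$d$, meeting
$\RR^{d-1}\times0$ in $\RR^m_{\geq0}$, and nonzero finitely generated
monomial $\CC[C\cap\ZZ^d]$-submodules $M_1,\dots,M_s$ of\/
$\CC[\ZZ^d]$, such that
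\[
  K^{d-i}(M_k)\cong H^i(Y,\JJ_k)\qquad\text{for all } i\geq1
\]
as $\ZZ^d$-graded $T$-modules.
\end{lemma}

\begin{proof}
Choose a projective birational toric morphism $f\colon X\to Y$, with
$X$ smooth, for which each $F_k=\JJ_k\OO_X$ is invertible.  The sheaf
$f_*F_k$ is the integral closure of~$\JJ_k$, so it equals~$\JJ_k$.
Over a maximal affine toric chart of~$Y$, the fan of $X$ has convex
support and $F_k$ is globally generated.  Demazure vanishing
\cite[Theorem~9.2.3]{CLS} thus gives $R^if_*F_k=0$ for $i>0$.
Consequently $H^i(X,F_k)=H^i(Y,\JJ_k)$.

Set $G_k=\omega_X\otimes F_k^{-1}$.  The variety $X$ is projective
over~$T$.  Let $L$ be a high power of an equivariant ample line bundle
on~$X$.  We may assume that
\[
  R_0=\bigoplus_{\nu\geq0}H^0(X,L^\nu)
\]
is generated over $T$ by its piece with $\nu=1$.  We may also assume
that each $G_k\otimes L$ has a nonzero section, and that $F_k\otimes
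L^\nu$ and $G_k\otimes L^\nu$ have no higher cohomology for
$\nu\geq1$.  With $\nu$ as last coordinate, $R_0=\CC[C\cap\ZZ^d]$ for
a cone as in the statement.  Define
\[
  M_k=\bigoplus_{\nu\geq1}H^0(X,G_k\otimes L^\nu).
\]

Drop the index~$k$.  Write $\mm=\nn+R_+$, where $\nn$ is generated by
$z_1,\dots,z_m$ and $R_+$ is the part of $R_0$ with $\nu>0$.  The
exact triangle
\[
  R\Gamma_{R_+}(M)\to M\to
  \bigoplus_{\nu\in\ZZ}R\Gamma(X,G\otimes L^\nu)
\]
and the choice of $L$ give
\[
  R\Gamma_{R_+}(M)\cong
  \bigoplus_{\nu\geq0}R\Gamma(X,G\otimes L^{-\nu})[-1]
\]
in the derived category of graded $T$-modules.  For any equivariant
line bundle~$G'$, local duality over~$T$ and Grothendieck duality for
$X\to\Aff^m$ identify the Matlis dual of $H^j_\nn(R\Gamma(X,G'))$ with
$H^{d-1-j}(X,\omega_X\otimes G'^{-1})$.  Applying $R\Gamma_\nn$ to the
last display and dualizing, we find
\[
  K^{d-i}(M)\cong\bigoplus_{\nu\geq0}H^i(X,F\otimes L^\nu).
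\]
When $i\geq1$, only the summand with $\nu=0$ can be nonzero.
\end{proof}

\begin{prop}\label{p:ring}
For every nonzero, torus-invariant, integrally closed ideal sheaf
$\JJ$ on~$Y$, there are a matrix $A$ with $d$ rows, adapted to~$T$,
and a vector $\gamma\in\ZZ^d$ such that
\[
  K^{d-i}(\CC[\NN A])\cong H^i(Y,\JJ)(\gamma)
  \qquad\text{for all } i\geq1
\]
as graded $\CC[\NN A]$-modules.
\end{prop}

\begin{proof}
Translate the module of Lemma~\ref{l:sheaves} by
$(0,\dots,0,\frac12)$, and apply Lemma~\ref{l:cosets} with
$\Lambda_0=\ZZ^d$ and $\Lambda=\ZZ^{d-1}\times\frac12\ZZ$.  Double the
last coordinate.  The points of the resulting semigroup with last
coordinate zero form~$\NN^m$, so its minimal generators are the
columns of an adapted matrix.  This gives the isomorphisms over~$T$.
All degrees of the modules in question have the same last coordinate.
Hence the generators with positive last coordinate act as zero.
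\end{proof}

The third step is topological.  A \textbf{labeled complex} is a finite
simplicial complex~$\Sigma$ together with vectors $b_\sigma\in\NN^m$
for $\sigma\in\Sigma$, where $b_\varnothing=0$ and $b_\rho\leq
b_\sigma$ coordinatewise whenever $\rho\subseteq\sigma$.  Put
$\Sigma_b=\{\sigma\mid b_\sigma\leq b\}$.  The inclusions among these
subcomplexes make
\[
  \widetilde H_j(\Sigma_\bullet)=
  \bigoplus_{b\in\NN^m}\widetilde H_j(\Sigma_b;\QQ)
\]
into a graded $\QQ[z]$-module.

\begin{lemma}\label{l:cells}
Let $P_\ell\to\dots\to P_0$ be a graded complex of finitely generated
free $\QQ[z]$-modules with basis degrees in~$\NN^m$, and let
$q=\ell+2$.  There is a labeled complex with $\widetilde
H_{q+j}(\Sigma_\bullet)\cong H_j(P)$ for all $j\in\ZZ$.
\end{lemma}

\begin{proof}
Begin with a vertex labeled~$0$.  For each basis element of~$P_0$, of
degree~$b$, attach a triangulated $q$-sphere at this vertex and give
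its new simplices the label~$b$.

Suppose that $1\leq j\leq\ell$ and that $P_0,\dots,P_{j-1}$ have been
treated.  Inductively, each $\Sigma_b$ is built from a point, up to
homotopy, by attaching cells of dimensions $q,\dots,q+j-1$.  Its
reduced rational cellular complex is the degree~$b$ part of
$P_{j-1}\to\dots\to P_0$, compatibly with the inclusions.  Let $v$ be
a basis element of $P_j$ of degree~$b$.  Its boundary is a cycle, and
hence an element of $H_{q+j-1}(\Sigma_b;\QQ)$.  The space $\Sigma_b$
is $(q-1)$-connected, and $q+j-1\leq2q-2$.  In this range the rational
Hurewicz map is an isomorphism~\cite{KK}.  After rescaling~$v$, its
boundary is therefore represented by a map $S^{q+j-1}\to\Sigma_b$.

Make this map simplicial by subdividing the sphere.  Attach its
simplicial mapping cone \cite[Section~2.C]{Hat}, and label all new
simplices by~$b$.  The cone lies in $\Sigma_{b'}$ if $b\leq b'$, and
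otherwise none of the new simplices do.  Doing this simultaneously for
all basis elements of $P_j$ completes the inductive step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:modules}]
Let $P$ be the direct sum of finite graded free resolutions of
the~$N_j$, placed so that $H_j(P)=N_j$.  After a common shift, its
basis degrees lie in~$\NN^m$.  Take $\Sigma$ and $q$ from
Lemma~\ref{l:cells}.  Regard the vertices of $\Sigma$ as a proper
subset of $[r]=\{1,\dots,r\}$, where $r\geq q+s+3$.  Consider the
ideal
\[
  J=\Big\langle z^{b_\sigma}\prod_{v\in[r]\minus\sigma}y_v
  \ \Big|\ \sigma\in\Sigma\Big\rangle\subset T[y_1,\dots,y_r].
\]
Because labels increase along inclusions,
\begin{equation}\label{e:J}
  z^by^a\in J\iff\{v\mid a_v=0\}\in\Sigma_b.
\end{equation}

The ideal $J$ is integrally closed.  Indeed, suppose that $(z^by^a)^k$
is divisible by the product of the generators indexed by
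$\sigma_1,\dots,\sigma_k$.  Then $\rho=\{v\mid a_v=0\}$ lies in
every~$\sigma_i$.  Hence $\rho\in\Sigma$ and $kb\geq\sum_i
b_{\sigma_i}\geq kb_\rho$, so $z^by^a\in J$.  It follows that the
associated sheaf $\JJ$ on $Y=\Aff^m\times\PP^{r-1}$ is integrally
closed too.

Compute its cohomology with the cover by the sets $y_v\neq0$.  Fix a
weight $(b,a)\in\NN^m\times\ZZ^r$ with $\sum_va_v=0$.  By~\eqref{e:J},
the \v Cech complex in this weight has one basis vector for each
nonempty $F\subseteq[r]$ such that
\[
  \{v\mid a_v<0\}\subseteq F
  \qquad\text{and}\qquad
  \{v\notin F\mid a_v=0\}\in\Sigma_b.
\]
If $a\neq0$, the first condition already forces $F\neq\varnothing$,
and some $a_v$ is positive.  Adding or removing this $v$ preserves
both conditions, so the complex is acyclic.  If $a=0$, the
correspondence $F\mapsto[r]\minus F$ identifies the complex with the
augmented chain complex of~$\Sigma_b$, compatibly with changes in~$b$.
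Therefore
\[
  H^i(Y,\JJ)\cong\widetilde H_{r-2-i}(\Sigma_\bullet)\otimes\CC
  \cong H_{r-2-q-i}(P)\otimes\CC.
\]
Apply Proposition~\ref{p:ring}.  Here $d=m+r$, so the theorem holds
with $c=m+q+2$.
\end{proof}

\section{Deficiency modules and hypergeometric rank}\label{s:hyper}

Let $D$ be the Weyl algebra in $x_1,\dots,x_n$ and
$\partial_1,\dots,\partial_n$.  Write $\theta$ for the vector with
entries $\theta_j=x_j\partial_j$.  The \textbf{rank} of a $D$-module
is its dimension over $\CC(x)$ after extending scalars from~$\CC[x]$,
and the rank of a left ideal is that of the quotient.

\begin{defn}
The \textbf{$A$-hypergeometric system} is the left ideal
$H_A(\beta)=D\langle I_A,\,A\theta-\beta\rangle$.  The
\textbf{exceptional set} is $\EE(A)=\{\beta\in\CC^d\mid
j_A(\beta)>0\}$.
\end{defn}

Matusevich, Miller, and Walther attach holonomic \textbf{Euler--Koszul
homology} modules $\HH_i(M,\beta)$ to each finitely generated graded
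$\CC[\NN A]$-module~$M$.  Short exact sequences in $M$ give long exact
sequences.  For a cyclic module,
\begin{equation}\label{e:cyclic}
  \HH_0\big((\CC[\partial]/I)(\gamma),-\beta\big)
  \cong D/D\langle I,\ A\theta-(\gamma-\beta)\rangle.
\end{equation}
We use the following results of theirs.  Note that the grading
in~\cite{MMW} is the negative of ours.

\begin{thm}[{\cite[Sections~5--9]{MMW}}]\label{t:MMW}
Let $R=\CC[\NN A]$, and let $M$ be as above.
\begin{enumerate}
\item If $\beta$ is outside the Zariski closure of the degrees of~$M$,
then $\HH_i(M,\beta)=0$ for all~$i$.
\item There is a spectral sequence
\[
  E_2^{p,q}=\HH_q(K^{d-p}(M),-\beta)\ \Longrightarrow\
  \HH_{p-q}(M,\beta)^*,
\]
where $^*$ is holonomic duality followed by $x\mapsto-x$.
\item There is a finitely generated $\CC(x)[b_1,\dots,b_d]$-module
whose $i$th Koszul homology with respect to $b-\beta$ is
$\CC(x)\otimes_{\CC[x]}\HH_i(R,\beta)$, for all $i$ and~$\beta$.
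\item The set $\EE(A)$ is the Zariski closure of the negatives of the
degrees of $\bigoplus_{i<d}K^i(R)$.  It is a finite union of integer
translates of spans of faces of codimension at least~$2$.
\end{enumerate}
\end{thm}

When the depth of $R$ is at least $d-1$, these facts determine the
size of every jump.

\begin{prop}\label{p:rank}
If $K^i(R)=0$ for all $i<d-1$, then
\[
  j_A(\beta)=\rank\HH_0(K^{d-1}(R),-\beta)
  \qquad\text{for all }\beta\in\CC^d.
\]
\end{prop}

\begin{proof}
In Theorem~\ref{t:MMW}(2) for $M=R$, only terms with $p\in\{0,1\}$ and
$q\geq0$ are nonzero.  Thus $\HH_i(R,\beta)=0$ for $i\geq2$, and
$E_2^{1,0}$ is the only term with $p-q=1$.  The differential on
page~$r\geq2$ joins $(p,q)$ to $(p-r+1,q-r)$, so this term survives
unchanged.  Since duality preserves rank,
\[
  \rank\HH_1(R,\beta)=\rank\HH_0(K^{d-1}(R),-\beta).
\]
A finite free resolution shows that the Koszul Euler characteristic of
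the module in Theorem~\ref{t:MMW}(3) does not depend on~$\beta$.  It
equals the generic value of $\rank(H_A(\beta))$, which is $\vol(A)$
by~\cite{Ado}.  Hence $\rank(H_A(\beta))-\rank\HH_1(R,\beta)=\vol(A)$.
\end{proof}

We can now give the converse to the last sentence of
Theorem~\ref{t:MMW}.

\begin{thm}\label{t:arr}
Fix a pointed rational cone $C\subset\RR^d$ of dimension~$d$.  The
following are equivalent for a subset $Z\subseteq\CC^d$.
\begin{enumerate}
\item Some integer translate of $Z$ equals $\EE(A)$ for a matrix $A$
with cone~$C$.
\item $Z$ is a finite union of sets $\beta_k+\CC\tau_k$, where
$\beta_k\in\ZZ^d$ and $\tau_k$ is a face of $C$ of codimension at
least~$2$.
\end{enumerate}
\end{thm}

\begin{proof}
Only (2)$\Rightarrow$(1) needs proof.  Discard redundant subspaces,
move the points $\beta_k$ within the subspaces of positive dimension,
and translate.  In this way we make the $\beta_k$ distinct and
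nonzero.  They remain so modulo $\Lambda_0=h\ZZ^d$ for a large
integer~$h$.

Let $\mathfrak p_k\subset R_0=\CC[C\cap\Lambda_0]$ be the prime ideal
of the face~$\tau_k$.  Both $R_0$ and $R_0/\mathfrak p_k$ are normal
semigroup rings, hence Cohen--Macaulay.  For $i<d$, it follows that
$K^i(\mathfrak p_k)\cong K^{i-1}(R_0/\mathfrak p_k)$.  This vanishes
except for $i=\dim\tau_k+1$, which is less than~$d$.  For that index
it is the canonical module of $R_0/\mathfrak p_k$.  Its degrees are
the points of $\Lambda_0$ in the relative interior of~$\tau_k$
\cite[Theorem~6.3.5]{BH}, and they are Zariski dense in~$\CC\tau_k$.

Apply Lemma~\ref{l:cosets} with $\Lambda=\ZZ^d$ and $M_k=\mathfrak
p_k(-\beta_k)$.  By Theorem~\ref{t:MMW}(4), the resulting semigroup
has exceptional set $\gamma+Z$.
\end{proof}

\begin{thm}\label{t:points}
Let $d\geq3$, and let $\varphi\colon\CC^d\to\NN$ vanish outside a
finite subset of\/~$\ZZ^d$.  There are a matrix $A$ with $d$ rows and
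a vector $\gamma\in\ZZ^d$ such that $j_A(\gamma+\beta)=\varphi(\beta)$
for all $\beta\in\CC^d$.
\end{thm}

\begin{proof}
After a translation, the support $\{\beta_1,\dots,\beta_s\}$ does not
contain~$0$.  Since $d-1\geq2$, blowing up fixed points of $\PP^{d-1}$
repeatedly gives a smooth projective toric variety $Y$ with more than
$\max\varphi$ fixed points.  Let $\JJ_k$ be the ideal sheaf of
$\varphi(\beta_k)+1$ of them.  It is radical, hence integrally closed.
Its only nonzero cohomology is $H^1(Y,\JJ_k)=\CC^{\varphi(\beta_k)}$,
in weight zero.

Take the modules $M_k$ of Lemma~\ref{l:sheaves}, with $m=0$.  Multiply
all degrees by a large integer~$h$, translate $M_k$ by~$\beta_k$, and
apply Lemma~\ref{l:cosets} to $h\ZZ^d\subset\ZZ^d$.  The resulting
ring has $K^i(R)=0$ for $i<d-1$.  The module $K=K^{d-1}(R)$ has finite
length, and $\dim_\CC K_{-\gamma-\beta}=\varphi(\beta)$.

The graded pieces of $K$ are the successive quotients of a filtration
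by submodules, and each quotient is killed by~$\mm$.  By
Theorem~\ref{t:MMW}(1), only the piece of degree $-\gamma-\beta$ has
Euler--Koszul homology at $-\gamma-\beta$.  By~\eqref{e:cyclic}, each
copy of $\CC$ in that piece contributes to $\HH_0$ the module
$D/D\langle\partial_1,\dots,\partial_n\rangle$, of rank one.
Proposition~\ref{p:rank} finishes the proof.
\end{proof}

\begin{remark}
The bound $d\geq3$ is needed.  When $d=2$, the graded pieces of
$H^1_\mm(R)$ have dimension at most one, so $j_A\leq1$.

The matrices constructed so far need not be homogeneous, and
Theorem~\ref{t:arr} fails if homogeneity is required.  Indeed, let $A$
be homogeneous with $d=2$ and extreme columns $a,a'$.  Then
\[
  \EE(A)=\big((\NN A+\ZZ a)\cap(\NN A+\ZZ a')\big)\minus\NN A
\]
by~\cite{CDD}.  If $\beta$ and $\beta+2a$ lie in this set, then so
does $\beta+a$.
\end{remark}

\section{Rank jumps along linear families}\label{s:main}

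\begin{defn}
A function $\varphi\colon\CC^e\to\NN$ is \textbf{admissible} if, for
every $k\geq1$, the set $\{\xi\mid\varphi(\xi)\geq k\}$ is a finite
union of affine subspaces defined over~$\QQ$.
\end{defn}

These sets form a descending chain of Zariski closed sets with empty
intersection, so an admissible function is bounded.

\begin{thm}\label{t:main}
The following are equivalent for a function
$\varphi\colon\CC^e\to\NN$.
\begin{enumerate}
\item The function $\varphi$ is admissible.
\item There are a homogeneous matrix $A$ and an injective affine map
$\iota\colon\CC^e\to\CC^d$ with integer coefficients such that
\[
  \rank(H_A(\iota(\xi)))=\vol(A)+\varphi(\xi)
  \qquad\text{for all }\xi\in\CC^e.
\]
\item There are a pointed matrix $A$ and an affine map
$\iota\colon\CC^e\to\CC^d$ defined over\/~$\QQ$ such that
$\varphi=j_A\circ\iota$.
\end{enumerate}
In \textup{(2)}, the ring $\CC[\NN A]$ can be chosen to have depth at
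least $d-1$.
\end{thm}

\begin{remark}
For example, take any finite set of rational lines through the origin
of~$\CC^2$.  Assign to each line a positive integer, and assign to the
origin any integer at least as large as all of these.  The theorem
provides a two-parameter GKZ family with exactly these jumps.

One cannot require $\iota$ to be surjective, even when $\varphi$ is
supported in codimension two.  Three distinct coplanar lines through
the origin of~$\CC^3$ are never the spans of three rays of a pointed
cone.  Hence their union is not an exceptional set.  We do not
classify the functions $j_A$ on all of~$\CC^d$, beyond what
Theorems~\ref{t:arr} and~\ref{t:points} say.
\end{remark}

Two lemmas prepare the proof.  Homogenization enlarges the support of
the deficiency modules.  The first lemma describes how, and the second
finds parameters at which the new components contribute nothing.

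Let $A$ be adapted to~$T$.  Adding a large multiple of the last
coordinate to the sum of the first $m$ coordinates gives an integer
linear form~$w$ with
\[
  w(a_j)=1\ \text{ for } j\leq m,
  \qquad
  c_j:=w(a_j)-1\geq1\ \text{ for } j>m.
\]
Let $d'=d+n-m$, and write
$\ZZ^{d'}=\ZZ^d\oplus\bigoplus_{j>m}\ZZ\varepsilon_j$.  Define $A'$
to have the columns
\[
  a_j\quad(j\leq m),\qquad
  a_j-c_j\varepsilon_j\quad(j>m),\qquad
  \varepsilon_j\quad(j>m).
\]
Denote the corresponding variables by $z_j$, $v_j$, and~$u_j$.  These
columns generate~$\ZZ^{d'}$.  Extending $w$ by $w(\varepsilon_j)=1$
shows that $A'$ is homogeneous.  The substitution
\begin{equation}\label{e:subst}
  \partial_j\mapsto z_j\quad(j\leq m),\qquad
  \partial_j\mapsto v_ju_j^{c_j}\quad(j>m)
\end{equation}
is a degree-preserving homomorphism $\CC[\partial]\to\CC[z,v,u]$.

\begin{lemma}\label{l:homog}
Up to a shift of grading,
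\[
  K^{d'-i}(\CC[\NN A'])\cong
  K^{d-i}(\CC[\NN A])\otimes_{\CC[\partial]}\CC[z,v,u]
  \qquad\text{for all } i.
\]
\end{lemma}

\begin{proof}
The ring $\CC[v_j,u_j]$ is free over $\CC[v_ju_j^{c_j}]$.  A basis
consists of the monomials $v_j^pu_j^q$ with $p=0$ or $q<c_j$.  The
$\varepsilon_j$-coordinates $q-c_jp$ of their degrees are distinct.
Thus $\CC[z,v,u]$ is free over $\CC[\partial]$, and $\CC[\NN
A]\otimes_{\CC[\partial]}\CC[z,v,u]$ has a vector space basis of
monomials with distinct $\ZZ^{d'}$-degrees.  The natural surjection
from this ring to $\CC[\NN A']$ sends each of these monomials to a
nonzero element.  It is therefore an isomorphism.  The matrices $A$
and $A'$ have kernels of the same rank $n-d$, so the lemma follows
from flat base change for $\operatorname{Ext}^{n-d+i}$.
\end{proof}

\begin{lemma}\label{l:one}
Let $J\subseteq T$ be a squarefree monomial ideal with zero set
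$V(J)\subseteq\CC^m$, and consider the $\CC[\NN A']$-module
\[
  N=\CC[z,v,u]\big/\big\langle J,\ v_ju_j^{c_j}\text{ for }j>m
  \big\rangle.
\]
For $\lambda\in\CC^m\subset\CC^d$, put
$\alpha(\lambda)=\lambda-\sum_{j>m}\varepsilon_j$.  Then
$\HH_0(N,\alpha(\lambda))$ has rank~$1$ if $\lambda\in V(J)$, and
rank~$0$ otherwise.
\end{lemma}

\begin{proof}
Write $\theta_j$ for the Euler operator of the column belonging to
$z_j$ or~$v_j$, and $\eta_j$ for that of the column belonging
to~$u_j$.  Recall that
$x^k\partial^k=\theta(\theta-1)\cdots(\theta-k+1)$ in one variable.
Over the field of rational functions, the left ideal
in~\eqref{e:cyclic} is therefore generated by polynomials in $\theta$
and~$\eta$.  Its rank is the dimension of the quotient of the
commutative ring $\CC[\theta,\eta]$ by these polynomials
\cite[Proposition~2.3.6]{SST}.  Since $J$ is squarefree, the relations
in this quotient are
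\begin{gather*}
  J(\theta_1,\dots,\theta_m)=0,\qquad
  \sum_{j=1}^na_j\theta_j=\lambda,\\
  \theta_j\prod_{k=0}^{c_j-1}(\eta_j-k)=0,\qquad
  \eta_j-c_j\theta_j=-1\qquad(j>m).
\end{gather*}
Eliminating $\eta_j$ from the second line leaves
$\theta_j\prod_{k=1}^{c_j}(c_j\theta_j-k)=0$.  These equations define
a finite reduced scheme in the variables
$\theta_{m+1},\dots,\theta_n$, all of whose points have nonnegative
real coordinates.

The last coordinate of the vector equation reads
$\sum_{j>m}a_{dj}\theta_j=0$, and all of its coefficients are
positive.  It thus cuts that finite scheme down to the reduced origin.
The vector equation now says $\theta_j=\lambda_j$ for $j\leq m$.  So
the quotient is $\CC$ when $J$ vanishes at~$\lambda$, and zero
otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Clearly (2) implies~(3).  For (3)$\Rightarrow$(1), each set
$\{j_A\geq k\}$ is Zariski closed by \cite{MMW}.  By \cite{Ber} it is
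a union of ranking slabs, which are the strata of a countable
arrangement of integer translates of spans of faces.  Each of its
irreducible components is therefore an intersection of such
translates, and so is a rational affine subspace.  Preimages of
rational affine subspaces under~$\iota$ are again rational affine
subspaces, or empty.

Now assume~(1).  Fix $s\geq1$ with $\varphi\leq s$, and put
$Z_k=\{\varphi\geq k\}$ for $k=1,\dots,s$.  Choose affine forms
$\ell_1,\dots,\ell_m$ on~$\CC^e$ with integer coefficients, including
the coordinate functions, such that each component of each $Z_k$ is
cut out by a subset of them.  The map
$\ell=(\ell_1,\dots,\ell_m)\colon\CC^e\to\CC^m$ is injective.  Each
$Z_k$ is the preimage of a union of coordinate subspaces, so
\[
  Z_k=\ell^{-1}(V(J_k))
\]
for a squarefree monomial ideal $J_k\subseteq T$.  The zero ideal and
the unit ideal are allowed.

Let $p_0,\dots,p_s$ be the torus-fixed points of~$\PP^s$.  In
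$Y=\Aff^m\times\PP^s$, take the reduced subscheme
\[
  W=(\Aff^m\times\{p_0\})\ \sqcup\
  \bigsqcup_{k=1}^s\big(V(J_k)\times\{p_k\}\big).
\]
Its ideal sheaf $\JJ$ is nonzero, invariant, and radical, hence
integrally closed.  Neither $\OO_Y$ nor $\OO_W$ has higher cohomology.
Thus $H^i(Y,\JJ)=0$ for $i\geq2$, while
\[
  H^1(Y,\JJ)=\operatorname{coker}\Big(T\to
  T\oplus\bigoplus_{k=1}^sT/J_k\Big)\cong\bigoplus_{k=1}^sT/J_k.
\]

Let $A$ be the matrix that Proposition~\ref{p:ring} attaches to~$\JJ$,
and let $A'$ be its homogenization.  By Lemma~\ref{l:homog}, the ring
$R'=\CC[\NN A']$ has $K^i(R')=0$ for $i<d'-1$.  The same lemma
and~\eqref{e:subst} give
\[
  K^{d'-1}(R')\cong\bigoplus_{k=1}^sN_k(\gamma')
\]
for a single vector $\gamma'\in\ZZ^{d'}$, where $N_k$ is the module of
Lemma~\ref{l:one} for the ideal~$J_k$.

Define $\iota(\xi)=\gamma'-\alpha(\ell(\xi))$.  This is an injective
affine map with integer coefficients.  Proposition~\ref{p:rank},
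formula~\eqref{e:cyclic}, and Lemma~\ref{l:one} yield
\[
  j_{A'}(\iota(\xi))
  =\sum_{k=1}^s\rank\HH_0\big(N_k,\alpha(\ell(\xi))\big)
  =\#\{k\mid\xi\in Z_k\}
  =\varphi(\xi).
\]
This proves~(2) for the matrix~$A'$, together with the assertion on
depth.
\end{proof}

\end{document}
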